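\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\oC}{\overline C}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
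\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\gfd}{gfd}

\begin{document}

\title{Normality of unipotent class closures in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unipotent conjugacy classes with normal closure in the symplectic and special orthogonal groups over an algebraically closed field of characteristic two. The proof uses a Levi lemma for Hermitian matrices over a wildly ramified extension, infinitesimal calculations in a few smallest cases, and a multiplicative version of the Kraft--Procesi complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, Kraft--Procesi prove that closures of conjugacy classes of matrices are normal \cite{KP79}, and they decide normality for the orthogonal and symplectic groups \cite{KP82}. The very even classes left open there are settled by Sommers \cite{Som}. Donkin \cite{Don} and Mehta--van der Kallen \cite{MvdK} extend the result for $\GL_n$ to all characteristics. For the other classical groups there are results in odd characteristic by Thomsen \cite{Tho}, Goldstein \cite{Gol} and Xiao--Shu \cite{XS}.

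Characteristic two is bad for these groups. A unipotent class is no longer determined by its Jordan blocks, and it cannot be replaced by a nilpotent orbit. The classes are described by Wall \cite{Wal}, Hesselink \cite{Hes} and Spaltenstein \cite{Spa}, and the full unipotent variety of a simply connected group is normal by Steinberg \cite{Ste}. As far as we know, the classes with normal closure have not been determined in any of the series $B$, $C$, $D$. We determine them for $\Sp_{2n}$ and $\SO_m$. Other isogeny types are not treated.

\subsection{Results}
Let $k$ be an algebraically closed field of characteristic $2$. Let $G$ be $\Sp_{2n}$, or the smooth connected group $\SO_m$ with $m\in\{2n,2n+1\}$ and $m\geq5$. Denote by $\bV$ the natural module. Then $G$ acts on a symplectic space $(V,\omega)$ of dimension $2n$, namely the quotient of $\bV$ by the radical of its bilinear form.

Let $C\subset G$ be the class of a unipotent element $u$, and let $a_1<\dots<a_s$ be the distinct sizes of the Jordan blocks of $u$ on $V$. We call a size $a$ \emph{hyperbolic} if
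\[
\omega\big(x,(u-1)^{a-1}x\big)=0\quad\text{for all }x\in\ker(u-1)^a.
\]
Odd sizes are always hyperbolic, and for even sizes the condition reads $\varepsilon(a)=0$ in \cite[I.2.6]{Spa}. Hyperbolic sizes have even multiplicity, and for $\SO_{2n}$ the number of blocks is even. All such data occur, and they determine $C$, with one exception. If $G=\SO_{2n}$ and all sizes are even and hyperbolic, then there are two classes, which we call \emph{split}. Closures carry the reduced structure.

\begin{theorem}[Section \ref{sec:class}]\label{main}
The variety $\oC$ is normal if and only if one of the following holds:
\begin{itemize}
\item $G=\Sp_{2n}$, no even size smaller than $a_s$ is hyperbolic, and $a_{i+1}=a_i+1$ whenever $a_i$ and $a_{i+1}$ are both hyperbolic;
\item $G=\SO_m$, no even size is hyperbolic, and every odd size $a_i>1$ is preceded by an even size $a_{i-1}$.
\end{itemize}
\end{theorem}

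For example, all closures are normal in $\Sp_{2n}$ for $n\leq3$. In $\Sp_8$ exactly two are not: those with blocks $(3,3,1,1)$, and with blocks $(4,2,2)$ and $2$ hyperbolic. The conditions on neighbouring sizes control the degenerations of codimension two:

\begin{proposition}[Section \ref{sec:codim2}]\label{codim2}
Assume that $a_{i+1}=a_i+1$ whenever $a_i$ and $a_{i+1}$ are both hyperbolic. If $G$ is orthogonal, assume also that $a_1$ is equal to $1$ or not hyperbolic. Then $\oC$ is normal outside a closed subset of codimension at least $4$.
\end{proposition}

For the complex orthogonal and symplectic groups, normality is decided in codimension two \cite{KP82}. Comparing the two statements shows that this principle fails here:

\begin{corollary}
For each $n\geq4$ there is a unipotent class in $\Sp_{2n}$ whose closure is normal in codimension two but not normal, for instance $(4,2,2,1^{2n-8})$ with $2$ hyperbolic.
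\end{corollary}

In Section \ref{sec:herm} we replace unipotent classes by orbits of Hermitian matrices. There the row and column removal of \cite{KP82} becomes a simple Levi lemma. Section \ref{sec:non} exhibits three obstructions to normality. The first uses a tangent space argument of Haines--Louren\c co--Richarz \cite{HLR}, and the second comes from the indecomposable modular vector invariants studied by Richman \cite{Ric}. The technique of spreading non-normality from a few small varieties, by translations and a Levi lemma, is used by Bieker--Richarz \cite{BR} for affine Grassmannians. Normality is proved in Sections \ref{sec:ci} and \ref{sec:inv}, following the plan of Kraft--Procesi and Donkin's use of good filtrations. The orthogonal spaces in their construction are replaced by spaces with a variable Wall form.

\section{Hermitian matrices}\label{sec:herm}

Let $\cO=k[[\pi]]$ with $\val(\pi)=1$. Put $z=1+\pi$, and consider the involution with $\bar z=z^{-1}$. Its fixed ring is $k[[t]]$, where
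\[
t=z+z^{-1}=\pi\bar\pi=\pi+\bar\pi .
\]
Every element of $k[[t]]$ is a norm. The traces of the elements of $\pi^a\cO$ are the elements of $k((t))$ of valuation greater than $a$.

The group $\GL_N(\cO)$ acts by $H\mapsto g^*Hg$ on Hermitian matrices over $k((\pi))$. Let $\cH$ be the space of Hermitian matrices over $\cO$. Let $\widetilde\cH$ be the space of pairs $(H,\ell)$, where $H\in\cH$ and $\ell$ is a linear form on $k^N$ with $\ell(x)^2\equiv x^*Hx \bmod t$. Both are affine spaces, and $\widetilde\cH\to\cH$ is finite and bijective. All loci below have bounded poles and are determined modulo $t^q$ for $q\gg0$. Codimension, smoothness and normality refer to such a truncation.

\subsection{Orbits}
The \emph{atoms} of \emph{level} $a\in\mathbb Z$ are
\[
\at a=(t^{a/2})\quad(a\text{ even}),\qquad \bH(a)=\begin{pmatrix}0&\pi^a\\ \bar\pi^a&0\end{pmatrix},
\]
and the latter are called hyperbolic. A \emph{type} $\la$ is a direct sum of atoms, ordered by increasing level, in which $\at a$ and $\bH(a)$ never both occur. A \emph{segment} of $\la$ is a sum of consecutive atoms, and a \emph{cut} is the rank of an initial segment.

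Every nonsingular Hermitian matrix is equivalent to a unique type; compare \cite{Jac}. Indeed, let $a$ be the least valuation of an entry. Either $\at a$ splits off, or a plane splits off whose off-diagonal entries have valuation $a$ and whose diagonal entries have larger valuation. Such a plane is $\bH(a)$, by the facts on norms and traces. Moreover $\at a\oplus\bH(a)\cong\at a^3$. For uniqueness, the levels are given by the elementary divisors, and
\begin{equation}\label{eq:diag}
\at a\text{ occurs}\iff \val(x^*Hx)=a\text{ for some }x\in\cO^N\text{ with }Hx\in\pi^a\cO^N.
\end{equation}

Let $O_\la$ be the orbit of $\la$. Let $|\la|_r$ be the sum of the $r$ smallest levels, counting hyperbolic atoms twice. Let $\nu_r(\la)\in2\mathbb Z$ be the least valuation on $O_\la$ of the upper left $r\times r$ minor $\Delta_r$.

\begin{lemma}\label{nu}
If $r$ is a cut, then $\nu_r(\la)=|\la|_r$. Otherwise $\nu_r(\la)$ is the least even integer greater than $|\la|_r$. The numbers $\nu_r(\la)$ determine $\la$.
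\end{lemma}
\begin{proof}
The entries of $\wedge^r\la$ have valuation at least $|\la|_r$. If $r$ is not a cut, its diagonal entries have larger valuation, and hence so do all its values $x^*(\wedge^r\la)x$. The bounds are attained by the first atoms, together with a suitable vector in the next one if $r$ is not a cut.

The differences $\nu_r-\nu_{r-1}$ are therefore $a$ along $\at a$, and $(a+1,a-1)$ or $(a+2,a-2)$ along $\bH(a)$. Their descents mark the hyperbolic atoms, so they determine $\la$.
\end{proof}

Let $X_\la$ be the closure of $O_\la$ in the locus $\val\det H=|\la|_N$. It is a finite union of orbits $O_\mu$, all with $\nu_r(\mu)\geq\nu_r(\la)$. The leading coefficient of $\det H$ is a unit $\delta$ on $X_\la$. Multiplication by $t$ shifts all levels by $2$, and $H\mapsto H^{-1}$ negates them. Both induce isomorphisms between the varieties $X_\la$, which we call \emph{shifting} and \emph{duality}.

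If the levels are nonnegative, let $\tX_\la\subset\widetilde\cH$ be the reduced preimage of $X_\la$. It equals $X_\la$ unless $\at0$ occurs.

\subsection{A Levi lemma}

\begin{lemma}\label{levi}
Let $r$ be a cut, and write $\la=\la'\oplus\la''$ accordingly. The open subset $\val\Delta_r=|\la|_r$ of $X_\la$ is isomorphic to $X_{\la'}\times X_{\la''}\times\Mat_{r,N-r}(\cO)$. In particular, if $X_\la$ is normal, then so is $X_\mu$ for each segment $\mu$. The same holds for $\tX$.
\end{lemma}
\begin{proof}
All $r\times r$ minors on $X_\la$ have valuation at least $|\la|_r$. By Cramer's rule, a point of the open subset is uniquely of the form $g^*(H'\oplus H'')g$ with $g$ block upper unitriangular over $\cO$. The pairs $(H',H'')$ that occur form an irreducible set, closed among the pairs with the given valuations of determinants, and stable under $\GL_r(\cO)\times\GL_{N-r}(\cO)$. So it is $X_{\mu'}\times X_{\mu''}$ for types with $\mu'\oplus\mu''\cong\la$.

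The type $\mu'$ has the same levels as $\la'$, and it is hyperbolic wherever $\la'$ is. Hence $\nu_i(\mu')\geq\nu_i(\la')$ for all $i$. The reverse inequalities hold because $\la'\in X_{\mu'}$. Thus $\mu'=\la'$, and likewise $\mu''=\la''$. The decomposition is compatible with $\ell$.
\end{proof}

By iteration, the matrices $g^*Dg$, with $g$ block unitriangular and $D$ block diagonal with blocks in the orbits of the atoms, form an open subset $O_\la^\circ\subset O_\la$. Suppose that the levels are nonnegative. Apart from open conditions, $O_\la^\circ$ is cut out in $\cH$ by prescribing successively the first coefficients of each entry in terms of earlier entries. In a row of level $a$ one prescribes $a$ coefficients of each entry to the right of the diagonal. Of the diagonal entry one prescribes $a/2$ coefficients, or $\lfloor a/2\rfloor+1$ in a hyperbolic atom. Adding up gives
\begin{equation}\label{eq:codim}
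\codim_\cH O_\la=\nu_1(\la)+\dots+\nu_{N-1}(\la)+\tfrac12\nu_N(\la).
\end{equation}

\subsection{Unipotent classes}
To a unipotent class $C$ we attach a type $\la(C)$ of rank $N=2n$. Take an atom $\bH(a)$ for each pair of blocks of hyperbolic size $a$, and an atom $\at a$ for each remaining block of size $a$. Fill up with copies of $\bH(0)$ if $G=\SO_{2n}$, and of $\at0$ otherwise. Put $X(C)=X_{\la(C)}$ if $G$ is symplectic, and $X(C)=\tX_{\la(C)}$ if $G$ is orthogonal.

\begin{proposition}\label{compare}
There are an open neighbourhood $\Omega$ of $1$ in $G$ and smooth surjective maps
\[
\GL_N(\cO)\times(\oC\cap\Omega)\longrightarrow X(C),
\]
compatible with inclusions of closures. Here a split class is to be replaced by its $\Or_{2n}$-class. So for non-split $C$, the variety $\oC$ is normal if and only if $X(C)$ is. For any two unipotent classes,
\begin{equation}\label{eq:dim}
\dim C-\dim D=\sum_{r<N}\big(\nu_r(\la(D))-\nu_r(\la(C))\big).
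\end{equation}
\end{proposition}
\begin{proof}
Write $\omega=\beta+\beta^T$ and $Q(x)=\beta(x,x)$. For $u\in\Sp(V)$ the matrix
\[
K=z\omega(z+u)^{-1}+\beta=(z\beta^T+\beta u)(z+u)^{-1}
\]
is Hermitian, because $K^*=\omega u(z+u)^{-1}+\beta^T$. Where $R=\beta^T+\beta u$ is invertible, $H(u)=K^{-1}$ lies in $\cH$ and has constant term $S=(1+u)R^{-1}$. One computes
\[
u=1+S(1+\beta S)^{-1}\omega,\qquad (Rx)^TS(Rx)=Q(x)+Q(ux).
\]
So $u\mapsto S$ identifies a neighbourhood of $1$ in $\Sp_{2n}$, respectively $\SO_{2n}$, with an open set of symmetric, respectively alternating, matrices. The group $\SO_{2n+1}$ consists of the pairs $(u,l)$ with $l(x)^2=Q(x)+Q(ux)$, and it has the chart $(S,\ell)$ with $\ell=lR^{-1}$.

Let $\cH_G$ be $\cH$, or its subspace with alternating constant term, or $\widetilde\cH$, respectively. We obtain a map $\GL_N(\cO)\times\Omega\to\cH_G$, $(g,u)\mapsto g^*H(u)g$. As $H(1)\in\pi\GL_N(\cO)$, the first factor contributes at $(1,1)$ all tangent vectors $Y+Y^*$ with $Y\in\pi\Mat_N(\cO)$. These are all Hermitian matrices without constant term. So the map is smooth after shrinking $\Omega$. Every unipotent class meets $\Omega$.

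The cokernel of $H(u)$ is that of $z+u$. Hence $u$ is unipotent if and only if $\val\det H(u)=N$, and then the positive levels are the block sizes. In this case $k^N$ maps onto $\cO^N/H(u)\cO^N$, so criterion \eqref{eq:diag} for a level $-a<0$ of $K$ may be tested on constant vectors. Since $(z+u)^{-1}=\sum\pi^{-i-1}(u-1)^i$, it says that $a$ is not hyperbolic. The atoms of level $0$ are hyperbolic exactly when $u$ preserves $Q$. If $G\neq\SO_{2n}$, this fails on a dense open subset of each nontrivial class.

Thus the preimage of $O_{\la(C)}$ is dense in $\GL_N(\cO)\times(C\cap\Omega)$. By the list of classes in $G$ and in $\SO_{2n}$, every orbit in $\cH_G$ with $\val\det=N$ is in the image. Smooth pullback preserves closures and codimensions, so the assertions follow, using \eqref{eq:codim}.
\end{proof}

\section{Degenerations of codimension two}\label{sec:codim2}

In this section we prove Proposition \ref{codim2}.

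\begin{lemma}\label{regular}
Let $\la=\la'\oplus\at b$ be a type such that all atoms of $\la'$ have the same level $a$. Then $X_\la$ is normal, and so is $\tX_\la$ if $a\geq0$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the space of Hermitian matrices with entries in $\pi^a\cO$. If $\la'$ is hyperbolic, we also require the diagonal entries to have valuation greater than $a$. Let $Y\subset\mathcal L$ be the subscheme where $\val\det=|\la|_N$. It is defined by the lower coefficients of $\det$ that do not vanish identically. In the case of $\tX_\la\neq X_\la$ we take $\mathcal L=\widetilde\cH$. There the constant coefficient of $\det$ is a square, and we use its square root as the equation.

Near $O_\la^\circ$ we have $\det H=\Delta_{N-1}\cdot H''$, and the coefficients of the Schur complement $H''$ are coordinates. So the equations are transversal along $O_\la$. For $r<N$ the number $\nu_r(\la)$ is the least valuation of $\Delta_r$ on all of $\mathcal L$. By Lemma \ref{nu} and \eqref{eq:codim}, every other orbit in $Y$ has dimension smaller by at least $2$. Hence $Y$ is an irreducible complete intersection, regular in codimension one. It is therefore normal and equal to the variety in question.
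\end{proof}

\begin{proof}[Proof of Proposition \ref{codim2}]
The class $C$ is not split. Let $\la=\la(C)$. Codimensions of classes are even by \eqref{eq:dim}, so let $D\subset\oC$ have codimension two. Then $\nu_r(\la(D))=\nu_r(\la)$ for all but one $r$. Apply Lemma \ref{levi} at a general point of $O_{\la(D)}$ and at all cuts other than this one. This reduces us to segments with one or two atoms.

For one atom the variety is a single orbit, hence smooth. The same holds for $\at0\oplus\bH(1)$, and for two hyperbolic atoms whose levels differ by at most one, by Lemma \ref{nu} and semicontinuity of $|\la|_r$ and $\nu_r$. If the second atom has rank one, Lemma \ref{regular} applies. There remains $\at a\oplus\bH(b)$. By the assumption on $a_1$ we only need $X$ here, not $\tX$, and we conclude by duality.
\end{proof}

\section{Non-normal closures}\label{sec:non}

\subsection{Raising a level}

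\begin{lemma}\label{raise}
Let $\la$ have nonnegative levels, and let $\la^+$ arise by raising the level of the last atom by $2$. If $X_\la$ is not normal, then neither is $X_{\la^+}$. The same holds for $\tX$.
\end{lemma}
\begin{proof}
We treat $X$; for $\tX$ one carries $\ell$ along. Let $\rho$ be the rank of the last atom. For $\zeta\in\mathbb G_m$ put $c=\zeta+\zeta^{-1}$, and consider Hermitian matrices over $k[z^{\pm1}]/t^q(t+c)^q$ with $q\gg0$. They form a vector bundle over $\mathbb G_m$. For $\zeta\neq1$ such a matrix is a pair: a Hermitian matrix modulo $t^q$, and an arbitrary matrix modulo $(z+\zeta)^q$. Among the latter, those with cokernel $(k[z]/(z+\zeta))^\rho$ form a smooth irreducible variety $Y$ of codimension $\rho^2$. In the closure of the family $X_\la\times Y$, let $\mathcal X$ be the open subset where the determinant is $t^{|\la|_N/2}(t+c)^\rho$ times a unit. Its fibres over $\zeta\neq1$ are $X_\la\times Y$.

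The fibre $\mathcal X_1$ is a finite union of orbits $O_\mu$. It has pure codimension $\codim X_\la+\rho^2$, which is $\codim X_{\la^+}$ by \eqref{eq:codim}. Divisibility of the minors gives
\[
\nu_r(\mu)\geq\nu_r(\la)+2\max(0,r-N+\rho)=\nu_r(\la^+).
\]
So $\mathcal X_1=X_{\la^+}$ as sets. The successive description of $O_\la^\circ$ also works in the family, with the last diagonal block multiplied by $t+c$. It yields an open subset of $\mathcal X$ that is smooth over $\mathbb G_m$ and meets $\mathcal X_1$. Hence $\mathcal X_1$ is generically reduced.

Suppose that $X_{\la^+}$ is normal. By Hironaka's lemma \cite[III.9.12]{Har}, a variety is normal along a generically reduced Cartier divisor whose reduction is irreducible and normal. So $\mathcal X$ is normal along $\mathcal X_1$. Represent a point of $X_\la$ by a matrix $H$ over $k[z^{\pm1}]$. Let $g_\zeta$ be diagonal, with last $\rho$ entries $z+\zeta$ and other entries $1$. Then $g_\zeta^*Hg_\zeta$ is a section of $\mathcal X$ near $\zeta=1$, so it lies in the normal locus for general $\zeta$. Its first component is equivalent to $H$. Thus $X_\la$ is normal at $H$.
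\end{proof}

\subsection{A square root of the determinant}

\begin{lemma}\label{nonsquare}
If $b\geq a+2$, then $\delta$ is not the square of a regular function on $X_{\bH(a)\oplus\bH(b)}$.
\end{lemma}
\begin{proof}
We use a basis $e_1,e_2,f_1,f_2$ and write $[P]=\left(\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right)$.

First let $(a,b)=(0,2)$, and suppose that $\sqrt\delta$ is regular. For nilpotent $x\in\Mat_2(k)$, the curve $[\pi+\ep x]$ lies in the variety, and $\delta=1$ on it. The identity is the sum of the three nilpotent matrices
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
So $d\sqrt\delta$ kills the tangent vector $[1]$ at the point $[\pi]$. Now use the curves $[(\pi+\ep x)\diag(1,z^{-1})]$ and interchange $e_2$ and $f_2$. These pass through the same point, and show that $d\sqrt\delta$ kills $[\diag(1,z)]$. Hence it kills the sum $[\diag(0,\pi)]$. But $\sqrt\delta=1+\ep$ on the curve $[\diag(\pi,\pi+\ep\pi)]$, a contradiction.

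In general, take $c\in k((t))$ with $\val c>a$ and consider
\[
\left[\begin{pmatrix}\pi^{a+1}&0\\ \ep\pi^a&\pi^{b-1}\end{pmatrix}\right]+\diag(0,0,c,0).
\]
For $\ep\neq0$ the plane spanned by $e_2,f_1$ splits off as $\bH(a)$. Its complement has off-diagonal entry $\pi^b/\ep$ and diagonal entries $0$ and $t^{b-1-a}c/\ep^2$, so it is $\bH(b)$. Now put $\ep=0$. If $a$ is odd and $\val c=a+1$, the limit contains the atom $\at{a+1}$. Scaling this atom by $\mathbb G_m$ shows that $\delta$ is not a square. The case of odd $b$ follows by duality. If $a,b$ are even and $b\geq a+4$, then $c=0$ gives the limit $\bH(a+1)\oplus\bH(b-1)$, which has just been treated. The remaining case is a shift of the first.
\end{proof}

\begin{proposition}\label{hyperbolic}
The following varieties are not normal:
\begin{enumerate}
\item $X_\la$, if all atoms are hyperbolic and two levels differ by at least $2$;
\item $\tX_{\at0^2\oplus\bH(b)}$ for $b\geq2$;
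\item $\oC$, if $G$ is orthogonal, $C\neq\{1\}$, and all sizes are hyperbolic.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\delta$ is a square on $X_{\bH(a)}$ and on $\tX_{\at0}$. By Lemma \ref{levi} and Proposition \ref{compare}, it is in each case the square of a rational function. Normality would make this function regular. In (1) and (2) this contradicts Lemma \ref{nonsquare} by restriction; note that $\bH(0)\in X_{\at0^2}$.

In (3), the class $C$ meets a Levi subgroup $\GL_n$. So $\oC$ contains the class $D$ of a transvection of $\GL_n$, which is not split as $m\geq5$. Then $\delta$ is a square on $\overline D\cap\Omega$. Square roots in reduced rings are unique, so this root descends to $X(D)$. But $X(D)$ contains $X_{\bH(0)\oplus\bH(2)}\oplus\bH(1)^{n-2}$.
\end{proof}

\subsection{An even hyperbolic level in the middle}

\begin{proposition}\label{middle}
If $\la$ contains $\bH(a)$ with $a$ even, and $a$ is neither the smallest nor the largest level, then $X_\la$ is not normal.
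\end{proposition}
\begin{proof}
Pass to the segment formed by the atoms of level $a$ and their two neighbours. By Proposition \ref{hyperbolic}(1) we may assume that a hyperbolic neighbour has level $a\pm1$, and that some neighbour has rank one. Duality, shifting and Lemma \ref{raise} reduce us to
\[
\la=\at0\oplus\bH(2)^b\oplus\at4\qquad\text{or}\qquad \la=\at0\oplus\bH(2)^b\oplus\bH(3),\qquad b\geq1.
\]
So $N\geq4$ is even in the first case, and $N\geq5$ is odd in the second.

Define functions on $X_\la$ by $H_{ij}\equiv p_{ij}+\pi B_{ij}\bmod\pi^2$ for $i<j$, and $H_{ii}\equiv p_{ii}+tq_i\bmod t^2$. On $O_\la$ only the first atom contributes to them. So they take the same values as on a matrix $yy^*$ with $y=v+\pi w$ and $v,w\in k^N$:
\[
p_{ij}=v_iv_j,\qquad B_{ij}=v_iw_j+v_jw_i,\qquad q_i=w_i^2+v_iw_i.
\]
This gives a map $X_\la\to\operatorname{Spec}R$, where $R\subset k[v,w]$ is generated by these polynomials. The element
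\[
\Phi=w_1w_2w_3w_4+\prod_{i=1}^4(w_i+v_i)
\]
is integral over $R$. It lies in $R[1/\prod p_{ii}]$. Indeed, put $\theta=w_1/v_1$, so that $w_i/v_i=\theta+B_{1i}/p_{1i}$. Then $\Phi/p_{12}p_{34}$ is a polynomial in $\theta$ invariant under $\theta\mapsto\theta+1$, hence a polynomial in $\theta^2+\theta=q_1/p_{11}$. Suppose that $X_\la$ is normal. Then $\Phi$ defines a regular function on it.

Let $\gamma$ be the alternating matrix with $\gamma_{ij}=(v_i+w_i)w_j$ for $i<j$, and put $H=yy^*+t\gamma$. Its entries are exactly $p_{ij}+\pi B_{ij}$ and $p_{ii}+tq_i$. We work near a point with $v=0$ and all $w_i\neq0$. If $N$ is odd, we also impose that $v$ is orthogonal to $\ker\gamma$. This is a smooth hypersurface, given to first order in $v$ by $\sum v_i/w_i=0$.

The formula $\det H=t^N\det\gamma+t^{N-1}y^*\operatorname{adj}(\gamma)y$ shows that $\val\det H=2N$. For $v\neq0$ an atom $\at0$ splits off. The complement, divided by $t$, reduces modulo $\pi$ to the alternating form $\gamma|_{v^\perp}$, which has rank $2b$. The determinant then forces $H\in O_\la$. So the family maps to $X_\la$, and on it $\Phi$ is a function of $p,B,q$ regular at the base point.

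Since $\Phi$ vanishes for $v=0$, this function vanishes for $p=B=0$. Comparing the terms linear in $x_i=v_i/w_i$ gives
\[
(x_1+x_2+x_3+x_4)\,w_1w_2w_3w_4=\sum_{i<j}(x_i+x_j)\,\phi_{ij}\,w_iw_j,\qquad\phi_{ij}\in k(w_1^2,\dots,w_N^2).
\]
This holds for all $x\in k^N$, subject to $\sum x_i=0$ if $N$ is odd. In both cases we can choose $x_1+\dots+x_4=1$. This contradicts the linear independence of the squarefree monomials over $k(w_1^2,\dots,w_N^2)$.
\end{proof}

\subsection{An even hyperbolic size at the top}
For even $h\geq4$ and $a\in\{1,2\}$, let $C_{h,a}\subset\SO_{2h+2+a}$ be the class with two blocks of hyperbolic size $h$ and $a$ blocks of non-hyperbolic size $2$.

\begin{proposition}\label{top}
The closure of $C_{h,a}$ is not normal.
\end{proposition}
\begin{proof}
By Proposition \ref{compare} and Lemmas \ref{levi} and \ref{raise}, it suffices to treat $C=C_{4,a}$. Regard $V$ as a nondegenerate subspace of $\bV$, with quadratic form $Q$. Write it as the orthogonal sum of $a$ planes and $L\oplus L^*$, where $L$ and $L^*$ are totally singular. Let $e_1,\dots,e_4$ be a basis of $L$, and define $X\in\End(L)$ by
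\[
e_1\mapsto e_3,\qquad e_2\mapsto e_4,\qquad e_3\mapsto\ep_2e_4+\ep_1\ep_2e_1,\qquad e_4\mapsto\ep_1e_3.
\]
Then $X^4=0$ and $X^3=\ep_1\ep_2(e_4+\ep_1e_1)\otimes e_2^*$. Let $u(\ep)$ act by $1+X$ on $L$, dually on $L^*$, and by fixed reflections on the planes. It lies in $C$ for $\ep_1\ep_2\neq0$.

The element $u_0=u(0)$ is an involution, and $W=(u_0-1)V$ is Lagrangian. The form $\chi((u_0-1)x,y)=\omega(x,y)$ on $W$ is nondegenerate, symmetric and not alternating, and $\chi(y,y)=Q(y)$. Choose an orthonormal basis $(w_i)$ and mutually orthogonal nondegenerate planes $P_i\ni w_i$. Then $u_0$ is a reflection on each $P_i$. Let $T=\prod_i\mu_2$ act by scalars on the $P_i$. Choose a bilinear form $\beta$ on $\bV$ that induces its quadratic form, and is block diagonal for the $P_i$ and the radical. It is $T$-invariant and restricts to $\chi$ on $W$. In particular $\beta(e_4,e_2^*)=1$.

For $u\in C$ we have $(u-1)^3=(x\otimes y+y\otimes x)\omega$, where $x,y$ span a totally singular plane. As $\beta$ is alternating on that plane, $f(u)=\beta(x,y)$ is a well-defined $T$-invariant regular function on $C$. Suppose that $\oC$ is normal. Then $f$ extends to $\oC$. Since $T$ is diagonalizable, $f$ is the restriction of a $T$-invariant polynomial $F$ in the matrix entries. On $G\times\mathbb A^2$ we have the identity
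\begin{equation}\label{eq:F}
F\big(gu(\ep)g^{-1}\big)=\ep_1\ep_2\,\beta\big(g(e_4+\ep_1e_1),ge_2^*\big).
\end{equation}
In particular, $F$ vanishes on the class of $u_0$.

We now work over $\Lambda=k[\ep_1,\ep_2]/(\ep_1^2,\ep_2^2)$. Write $u(\ep)\equiv u_0(1+\ep_1\xi_1+\ep_2\xi_2)\bmod\ep_1\ep_2$, and put $\partial=1+\operatorname{Ad}u_0$. Then $u(\ep)^2\equiv1+\ep_1\partial\xi_1+\ep_2\partial\xi_2$. From $X^2\equiv\ep_1e_3\otimes e_2^*+\ep_2e_4\otimes e_1^*$ we see that $\partial\xi_1$ and $\partial\xi_2$ kill $W$ and have image in $W$. In each off-diagonal block $\Hom(P_i,P_j)$ of $\mathfrak{so}(V)$, the elements with this property form a line. On such a block $\ker\partial=\operatorname{im}\partial$, because it is a free $k[\mathbb Z/2]$-module.

Conjugation by points $g\equiv1$ of $\SO(V)(\Lambda)$ changes $\xi_1,\xi_2$ by arbitrary elements of $\operatorname{im}\partial$. So there is a conjugate $u'$ for which $\xi_1,\xi_2$ are linearly dependent in each off-diagonal block. The product of two entries of $u'$ from the blocks $(i,j)$, $(j,i)$ is then zero, and so is any product of three off-diagonal entries. By $T$-invariance, $F(u')=F(u'')$, where $u''$ is the block diagonal part of $u'$. The same vanishing shows that $u''$ preserves $Q$. So $u''$ is a $\Lambda$-point of the smooth variety $\prod(\Or(P_i)\setminus\SO(P_i))$, which lies in the class of $u_0$. Hence $F(u')=0$, whereas \eqref{eq:F} gives $F(u')=\ep_1\ep_2$.
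\end{proof}

\section{A complete intersection}\label{sec:ci}

\subsection{Wall triples}
The following notion comes from Wall's parametrization of isometries \cite{Wal}. In this subsection $(V,\omega)$ is any symplectic space, possibly zero. A \emph{Wall triple} consists of $(V,\omega)$, a space $U$ with a nondegenerate bilinear form $\chi$, and a map $A\colon U\to V$ with
\[
A^T\omega A=\chi+\chi^T.
\]
A \emph{quadratic} Wall triple has in addition a quadratic form $Q$ with polar form $\omega$ and $Q(Ay)=\chi(y,y)$. Put
\[
A^\dagger=\chi^{-1}A^T\omega,\qquad u=1+AA^\dagger,\qquad w=1+A^\dagger A=\chi^{-1}\chi^T.
\]
Then $u$ preserves $\omega$, and also $Q$ if present. Fix the dimensions and put $d=\dim V-\dim U$. The stack $\cW$ of Wall triples is smooth of dimension $-d(d+1)/2$, or $-d(d-1)/2$ in the quadratic case.

Suppose that $u$ and $w$ are unipotent. The class $c'$ of $(U,\chi)$ is determined by the Jordan blocks of $w$ and by the odd sizes $b$ that are \emph{hyperbolic}, meaning that $\chi(y,(w-1)^{b-1}y)=0$ on $\ker(w-1)^b$. Let $c$ be the class of $(V,\omega,u)$. The automorphism groups have dimensions
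\begin{equation}\label{eq:aut}
\aut(c)=\tfrac12\big(\dim\End_uV+o\big)+\eta,\qquad \aut(c')=\tfrac12\big(\dim\End_wU-o'\big)+\eta'.
\end{equation}
Here $o,o'$ count the blocks of odd size, $\eta$ counts the blocks of $u$ of even hyperbolic size, and $\eta'$ counts the blocks of $w$ of odd hyperbolic size. In the quadratic case $c$ denotes the class of $(V,Q,u)$, and $\aut(c)$ is smaller by the number of blocks of $u$. See \cite[I.2.6--2.8]{Spa} for these facts.

\begin{lemma}\label{wall}
The substack of $\cW$ with given classes $c,c'$ has dimension at most $\frac12\big(\dim\cW-\aut(c)-\aut(c')\big)$.
\end{lemma}
\begin{proof}
The maps $A,A^\dagger$ make $L=V\oplus U$ a nilpotent representation of the cyclic quiver with two vertices. It is a sum of strings $S$, each generated by one vector of $V$ or of $U$. Put $i=\dim S\cap V$ and $j=\dim S\cap U$. The forms interchange $A$ and $A^\dagger$ up to powers of $u$ and $w$. So $L$ is isomorphic to its dual $L^*$, which means that the two strings with a given $i=j$ occur equally often.

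For strings of lengths $l\leq l'$, the number $\dim\Hom(S,S')+\dim\Hom(S',S)$ equals $l+(i-j)(i'-j')$. Since $l\geq\min(i,i')+\min(j,j')$, we get
\begin{equation}\label{eq:end}
2\dim\End L\geq\dim\End_uV+\dim\End_wU+d^2.
\end{equation}

Fix $L$. The conditions $\chi A^\dagger=A^T\omega$ and $\chi+\chi^T=A^T\omega A$ are linear in $(\omega,\chi)$. The pairing between two summands $S,S'$ is determined by its values on a generator of $S$, so it has at most $\dim\Hom(S,S'^*)$ parameters. On one summand, the forms are determined by the one on the space containing the generator. Identify this space with $\cO/\pi^i$ or $\cO/\pi^j$. The form is $(x,y)\mapsto\phi(\bar xy)$ for a linear functional $\phi$, which kills $k[[t]]$ in the case of $V$, and $\pi k[[t]]$ in the case of $U$. This leaves $\lfloor i/2\rfloor$, respectively $\lceil j/2\rceil$ parameters, while $\dim\Hom(S,S^*)$ is $i$, respectively $j$.

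Let $o_V$ count the strings generated in $V$ with $i$ odd, and $o_U$ those generated in $U$ with $j$ odd. The total number of parameters is at most $\frac12(\dim\End L-o_V+o_U)$. Checking each string of odd length, and each dual pair of strings of even length, gives $2(o_V-o_U)=o-o'+d$.

Next impose the hyperbolic sizes. A string of odd length that contributes to $\eta$, to $\eta'$ or to both loses one parameter, namely the value of $\phi$ on the highest power of $\pi$. If a dual pair with $i=j$ contributes, then one of its members loses a parameter: the one generated in $V$ if $i$ is even, and the other if $i$ is odd. So at least $\frac12(\eta+\eta')$ parameters are lost. Subtracting $\dim\End L$ bounds the dimension of the stack by
\[
-\tfrac12\dim\End L-\tfrac14(o-o'+d)-\tfrac12(\eta+\eta').
\]
The claim follows from \eqref{eq:aut} and \eqref{eq:end}.

In the quadratic case let $b$ be the number of blocks of $u$, and $b_0$ the number of strings with $(i,j)=(0,1)$. On each of the latter $\chi$ must vanish, and each was counted at most once in $\eta+\eta'$. So the bound improves by $b_0/2$. The choice of $Q$ adds $\dim\operatorname{coker}A$. This is the number of strings generated in $V$, which is $\frac12(b+b_0+d)$. The net change $\frac12(b+d)$ is the one asserted.
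\end{proof}

\subsection{The scheme $Z$}
Let $C\neq\{1\}$ have largest size $h$. We call $C$ \emph{admissible} if no even size smaller than $h$ is hyperbolic and, for orthogonal $G$, some size is not hyperbolic. We speak of the \emph{alternating case} if $h$ is even and hyperbolic. For orthogonal $G$ this forces $h\geq4$.

Let $C$ be admissible, and let $d_j$ be the rank of $(u-1)^j$ on $V$ for $u\in C$. For $j\geq1$ choose spaces $V_j$ of dimension $d_j$, with symplectic forms $\omega$ for even $j$. Put $V_0=\bV$ and
\[
\Gamma=\prod_{j\text{ odd}}\GL(V_j)\times\prod_{j>0\text{ even}}\Sp(V_j).
\]
Let $M$ be the space of tuples $(\chi_j,\psi_j,A_j,B_j)$, indexed by odd $j$, where
\[
\chi_j\in V_j^*\otimes V_j^*,\quad\psi_j\in V_j\otimes V_j,\quad A_j\colon V_j\to V_{j-1},\quad B_j\colon V_j\to V_{j+1}.
\]
In the alternating case we require $\chi_{h-1}$ to be alternating. For orthogonal $G$ we require $\alpha=\chi_1+A_1^T\beta A_1$ to be alternating, where $\beta$ is a bilinear form on $\bV$ inducing its quadratic form. With $\alpha$ as a coordinate in place of $\chi_1$, the space $M$ is a linear representation of $\Gamma$. Define $Z\subset M$ by
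\begin{equation}\label{eq:Z}
\chi_j\psi_j=1,\qquad A_j^T\omega A_j=\chi_j+\chi_j^T=B_j^T\omega B_j,\qquad B_j\psi_jB_j^T=A_{j+2}\psi_{j+2}A_{j+2}^T,
\end{equation}
omitting the equations that hold identically on $M$.

A point of $Z$ is a chain of Wall triples. It carries maps $V_j\rightleftarrows V_{j+1}$, and for $j\geq1$ the two loops of length two at $V_j$ agree. As $V_h=0$, these maps generate a nilpotent algebra. Put
\[
\Psi=A_1\psi_1A_1^T,\qquad \Theta=1+\Psi\omega\colon Z\to G.
\]
For $\SO_{2n}$ the image does lie in $G$: the pairs $(\chi_1,A_1)$ form an irreducible variety, and we will see that $C$ is in the image.

\begin{proposition}\label{Z}
The scheme $Z$ is an integral local complete intersection, and $\Theta(Z)\subset\oC$. The map $\Theta^{-1}(C)\to C$ is a $\Gamma$-torsor. For each class $D\subset\oC$ one has $\codim_Z\Theta^{-1}(D)\geq\frac12\codim_{\oC}D$.
\end{proposition}
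\begin{proof}
First let $G\neq\SO_{2n+1}$. The quotient stack of $Z$ by $\Gamma$ and the isometry group of $\bV$ is the fibre product of stacks $\cW_0,\dots,\cW_{h-1}$ of Wall triples. The first is quadratic for orthogonal $G$, and the last is quadratic in the alternating case. The products are taken over the stacks of pairs $(V_j,\chi_j)$ or $(V_j,u_j)$, which are smooth of dimension $0$. So every component has dimension at least $e=\sum\dim\cW_j$, and $Z$ is a local complete intersection if equality holds.

Fix classes $c_0=D,c_1,\dots,c_{h-1}$ at all vertices. By Lemma \ref{wall} the corresponding stratum has dimension at most
\begin{equation}\label{eq:stratum}
\sum_{j=0}^{h-1}\tfrac12\big(\dim\cW_j-\aut(c_j)-\aut(c_{j+1})\big)+\sum_{j=1}^{h-1}\aut(c_j)=\tfrac12\big(e-\aut(D)\big).
\end{equation}

At a point over $u$, the map $(u-1)^j$ factors through $V_j$. If $u\in C$, the maps $V_j\to V_{j+1}$ are therefore surjective, and the maps $V_{j+1}\to V_j$ are injective. So the chain is determined by $u$ up to unique isomorphism. It exists, also in families: for even $j$ take $V_{j+1}=(u_j-1)V_j$ with $\chi(y,(u_j-1)x)=\omega(y,x)$, and let $V_{j+2}$ be its quotient by the radical of $\chi+\chi^T$. In the alternating case, note that in any chain
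\begin{equation}\label{eq:topform}
\omega\big(x,(u-1)^{h-1}x\big)=\chi_{h-1}(y,y),\quad\text{where $y$ is the image of $x$ in $V_{h-1}$.}
\end{equation}

A stack of Wall triples is smooth over the stack of $(U,\chi)$ where $A$ is injective, as one sees by varying $A$. In the non-quadratic case it is smooth over the stack of $(V,u)$ where $A$ is surjective. Indeed, varying $\chi$ by a symmetric form $\sigma$ gives $u^{-1}\,du=(A\chi^{-T})\sigma(A\chi^{-T})^T\omega$, and these fill $\mathfrak{sp}(V)$. Starting from $\cW_{h-1}$, we conclude that $Z$ is smooth of the expected dimension along $\Theta^{-1}(C)$.

Now let $D\neq C$ meet $\Theta(Z)$, and put $\la=\la(C)$, $\mu=\la(D)$. The bounds on the ranks give $|\mu|_r\geq|\la|_r$. By Lemma \ref{nu}, the inequality $\nu_r(\mu)\geq\nu_r(\la)$ can only fail if $r$ lies inside a hyperbolic atom of $\la$ of even level, $|\mu|_r=|\la|_r$, and $r$ is a cut of $\mu$. That level is $0$ or $h$. Then $\mu$ begins with an odd number $r$ of levels $0$, or ends with an odd number $N-r$ of levels $h$. These are hyperbolic in $\mu$, by definition or by \eqref{eq:topform}. So $r$ is not a cut of $\mu$, and the inequality always holds. By \eqref{eq:dim} we get $\dim D<\dim C$.

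Hence $\Theta^{-1}(C)$ is open in $Z$, it is a $\Gamma$-torsor over $C$, and $e=-\aut(C)$. By \eqref{eq:stratum}, the dimension of $\Theta^{-1}(D)$ is smaller by at least $\frac12(\dim C-\dim D)>0$. So $Z$ is an irreducible, generically smooth local complete intersection, and all assertions follow.

For $\SO_{2n+1}$, the scheme $Z$ arises from the one for $\Sp_{2n}$ by adjoining $d_1$ square roots, namely the components of $A_1$ along the radical. This is a finite flat bijective cover and again a local complete intersection. It is smooth over $C$ by the same argument.
\end{proof}

\begin{corollary}\label{criterion}
Let $C$ be admissible. Then $\oC$ is normal if and only if it is normal outside codimension $4$ and $k[Z]^\Gamma=k[\oC]$.
\end{corollary}
\begin{proof}
We have $k[\oC]\subset k[Z]^\Gamma\subset k[C]$, and the last ring is the normalization of the first. If $\oC$ is normal outside codimension $4$, then an element of $k[C]$ pulls back to a function regular outside codimension $2$ in $Z$. As $Z$ is Cohen--Macaulay, it lies in $k[Z]^\Gamma$.
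\end{proof}

\section{Invariants}\label{sec:inv}

In this section we compare $k[Z]^\Gamma$ with $k[\oC]$ for admissible $C$.

\subsection{Good filtrations}
A module for a reductive group is \emph{good} if it has a filtration by dual Weyl modules. Good modules have no higher cohomology. We write $\gfd$ for the least length of a coresolution by good modules; see \cite[II.4]{Jan}. We use the following facts.
\begin{enumerate}
\item Tensor products of good modules are good \cite{Mat}, so $\gfd$ is subadditive. Good $\GL_{2n}$-modules are good for $\Sp_{2n}$ \cite{Bru}.
\item The algebras $\Sym(W\otimes W')$ and $\Sym(\wedge^2W)$ are filtered by the spans of products of minors, respectively Pfaffians. The subquotients are the Schur modules $L_\nu W\otimes L_\nu W'$, respectively $L_\nu W$ with all $\nu_i$ even. Here $L_\nu W$ is the dual Weyl quotient of $\wedge^\nu W=\bigotimes\wedge^{\nu_i}W$ \cite{ABW,DP,Bof}.
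\item A finitely generated equivariant module over a finitely generated good commutative algebra has finite $\gfd$ \cite[Theorem 1.5]{TvdK}.
\item The invariants of $\GL(W)$ in $\bigwedge(W^p\oplus W^{*q})$, and of $\Sp(W)$ in $\bigwedge(W^p)$, are generated by the divided powers of the standard invariants of degree two \cite{AR}.
\end{enumerate}
Call the modules $V_j$ and $V_j^*$ with $j\geq1$ \emph{basic}. Apart from $A_1$, the coordinates on $M$ and the equations \eqref{eq:Z} lie in spaces $W\otimes W'$ and $\wedge^2W$ with $W,W'$ basic. In particular $k[M]$ is good.

\begin{lemma}\label{onto}
The map $k[M]^\Gamma\to k[Z]^\Gamma$ is surjective.
\end{lemma}
\begin{proof}
If $\Sym E$ is good, then $\gfd\wedge^iE\leq i-1$ for $i\geq1$. This follows by induction from the exact sequence $0\to\wedge^iE\to\wedge^{i-1}E\otimes E\to\dots\to\Sym^iE\to0$.

Let $E$ be the module indexing the equations, $I$ their ideal, and $K_i=k[M]\otimes\wedge^iE$ the Koszul complex. As $Z$ is a local complete intersection, $H_1=\ker(k[Z]\otimes E\to I/I^2)$ is a subbundle and $H_i=\wedge^iH_1$. The last equation in \eqref{eq:Z} compares two elements of $\Sp(V_{j+1})$ inside all matrices. So by the proof of Proposition \ref{Z}, the rank of $H_1$ is the dimension of $E'=\bigoplus_{j\text{ odd}}\wedge^2V_{j+1}$.

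We claim that $H_1\cong k[Z]\otimes E'$. Put $\rho(P)=P+P^T+P^T\omega P$. With $r=\chi\psi+1$ and $b=B^T\omega B+\chi+\chi^T$ one has
\[
\rho(B\psi B^T)=B(\psi^Tr+r^T\psi+\psi^Tb\psi)B^T,
\]
and similarly for $A$. On the other hand, let $P,P'$ be the two sides of the last equation. Then $\rho(P)+\rho(P')\equiv Y+Y^T\bmod I^2$ with $Y=(1+P^T\omega)(P+P')$. Comparing the two expressions gives an equivariant map $k[Z]\otimes E'\to H_1$. It is injective on fibres because $1+P^T\omega$ is invertible on $Z$. This proves the claim.

Let $g=\gfd k[Z]$, which is finite by (3). For $i\geq1$ we have $\gfd K_i\leq i-1$ and $\gfd H_i\leq g+i-1$. The modules of boundaries $\mathcal B_i\subset K_i$ therefore satisfy
\[
\gfd\mathcal B_i\leq\max\big(i,\ g+i-1,\ \gfd\mathcal B_{i+1}-1\big).
\]
Descending induction gives $\gfd I\leq\max(0,g-1)$. Also $g\leq\max(0,\gfd I-1)$, because $k[M]$ is good. So $g=0$ and $I$ is good. Thus $H^1(\Gamma,I)=0$.
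\end{proof}

\subsection{Generators}
An \emph{arrow} is a coordinate of $M$ other than $A_1$, regarded as a linear map between basic modules. A \emph{path} is a composite of arrows, their transposes and the forms $\omega^{\pm1}$.

Let $\mathbf W$ be a direct sum of basic modules. Let $y_1,y_2,\ldots\in\wedge^2\mathbf W$ be copies of arrows, each placed in one or two summands. Let $\sigma_1,\sigma_2,\ldots\in\wedge^2\mathbf W^*$ be the standard invariants: the pairings between dual summands and the symplectic forms. With indeterminates $\tau_i,\upsilon_i$, put $\mathbf y=\sum\tau_iy_i$ and $\sigma=\sum\upsilon_i\sigma_i$, and
\[
\Pi=\langle e^\sigma,e^{\mathbf y}\rangle=\operatorname{Pf}\begin{pmatrix}\sigma&1\\1&\mathbf y\end{pmatrix},\qquad\text{so that}\qquad\Pi^2=\det(1+\mathbf y\sigma).
\]
Here the exponentials are sums of divided powers. Each $\Pi$ has constant term $1$, makes sense for all dimensions $d_j$, and is multiplicative in direct sums.

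\begin{lemma}\label{generators}
The algebra $k[Z]^\Gamma$ is generated over $k[\oC]$ by the coefficients of the polynomials $\Pi$.
\end{lemma}
\begin{proof}
The kernel of $\wedge^\nu W\to L_\nu W$ is good, since $L_\nu W$ is the quotient of highest weight of a good module. By (2), multiplying minors and Pfaffians thus defines a surjection with good kernel from a sum of tensor products of exterior powers onto $k[M]$. It is surjective on invariants. By (4), the space $k[M]^\Gamma$ is spanned by the coefficients of the expressions
\[
\big\langle e^\sigma,\ x_1\wedge\dots\wedge x_l\wedge e^{\mathbf y}\big\rangle=\Pi\cdot\operatorname{Pf}\big(x_i^T\sigma(1+\mathbf y\sigma)^{-1}x_{i'}\big)_{i,i'},
\]
where the $x_i$ are rows of $A_1$, placed in summands $V_1^*$ of $\mathbf W$. The equality is the Schur complement formula for a bordered Pfaffian. Hence $k[M]^\Gamma$ is generated by the coefficients of the $\Pi$ and the entries of $A_1PA_1^T$ for paths $P\colon V_1^*\to V_1$. By Lemma \ref{onto}, it remains to see that these entries restrict to elements of $k[\oC]$.

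On $Z$, identify $V_j$ with $V_j^*$ by $\omega$ or $\chi_j$. Then each arrow other than $\alpha$, and its transpose, becomes a fixed polynomial in the maps $V_j\rightleftarrows V_{j+1}$. A closed path of length $2i$ in these maps at $V_1$ equals $(A_1^\dagger A_1)^i$. Substituting $\alpha=\chi_1+A_1^T\beta A_1$, we find that the entries of $A_1PA_1^T$ are polynomials in those of $\Psi$.

Finally, $\Psi$ is a regular function of $\Theta$. This is clear if $\omega$ is nondegenerate on $\bV$. Otherwise write $\bV=x^\perp$ in a nondegenerate quadratic space of dimension $2n+2$. On that space $1+\Psi\omega$ lies in the stabilizer of $x$, which is $\SO(\bV)\times\mathbb Z/2$. As $Z$ is connected, the claim follows.
\end{proof}

\begin{lemma}\label{restrict}
Let $C'\subset\SO(\bV')$ and $C\subset\SO(\bV)$ be admissible, with $\bV'\subset\bV$ and $d_j'\leq d_j$ for all $j$. Assume that neither class is in the alternating case, or that both are, with the same $h$. If $d_1-d_1'$ is odd, assume that some nonsingular $x\in\bV\setminus\bV'$ is orthogonal to $\bV'$. Then $k[Z]^\Gamma=k[\oC]$ implies $k[Z']^{\Gamma'}=k[\overline{C'}]$.
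\end{lemma}
\begin{proof}
Write $V_j=V_j'\oplus V_j''$ for $j\geq1$. For odd $j$ fix a nondegenerate symmetric form on $V_j''$, alternating if the dimension is even. Let all maps be zero on the $V_j''$, with one exception. If $\dim V_1''$ is odd, its form has $\chi''(y,y)=l(y)^2$ for a linear form $l$. We then put $A_1y=l(y)x$ with $Q(x)=1$, and choose $\beta$ with $\beta(x,\bV')=\beta(\bV',x)=0$.

Adding these fixed data defines a map $Z'\to Z$, under which all arrows are block diagonal. So $\Psi$ pulls back to $\Psi'$ plus a constant. Each $\Pi$ pulls back to $\Pi'\Pi''$, where $\Pi''$ is a unit in $k[[\tau,\upsilon]]$. If the coefficients of $\Pi$ lie in $k[\oC]$, those of $\Pi'$ therefore lie in $k[\overline{C'}]$. Now apply Lemma \ref{generators}.
\end{proof}

\begin{proposition}\label{invariants}
Let $C$ be admissible. If $G$ is symplectic, or if $C$ is not in the alternating case, then $k[Z]^\Gamma=k[\oC]$.
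\end{proposition}
\begin{proof}
If $G$ is symplectic, there is no arrow $\alpha$. On $Z$ the blocks of $\mathbf y\sigma$ are then fixed polynomials in the maps $V_j\rightleftarrows V_{j+1}$. These maps generate a nilpotent algebra, so $\det(1+\mathbf y\sigma)$ does not change when they are replaced by zero. Thus $\Pi^2$ is constant on the integral scheme $Z$, and so is $\Pi$.

Let $G$ be orthogonal. The regular class of $\SO_{2l+1}$ has type $\at0^{2l-1}\oplus\at{2l}$ and ranks $d_j=2l-j$. Its closure is normal by Lemma \ref{regular}, so the assertion holds for it by Corollary \ref{criterion}. For $l\gg0$, Lemma \ref{restrict} transfers the assertion to $C$.
\end{proof}

\section{The classification}\label{sec:class}

We now prove Theorem \ref{main}. The trivial class satisfies its conditions, so let $C\neq\{1\}$.

\subsection{Strategy of proof}
We use two principles.
\begin{enumerate}
\item If $C$ satisfies the hypotheses of Propositions \ref{codim2} and \ref{invariants}, then $\oC$ is normal by Corollary \ref{criterion}.
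\item If $C$ is not split and $\oC$ is normal, then so is $X_\mu$, respectively $\tX_\mu$ for orthogonal $G$, for each segment $\mu$ of $\la(C)$. This is Proposition \ref{compare} and Lemma \ref{levi}.
\end{enumerate}
The classes listed in the theorem are covered by (1). It remains to show that a class with normal closure is on the list.

\subsection{Type $C_n$}
Neighbouring hyperbolic sizes differ by one, by (2) and Proposition \ref{hyperbolic}(1). The type $\la(C)$ contains the level $0$. So Proposition \ref{middle} excludes even hyperbolic sizes smaller than $a_s$.

\subsection{Types $B_n$ and $D_n$}
By Proposition \ref{hyperbolic}(3) some size is not hyperbolic, so $C$ is not split and (2) applies. As before, neighbouring hyperbolic sizes differ by one. If $a_1\geq2$ were hyperbolic, then $\bH(0)\oplus\bH(a_1)$ or $\at0^2\oplus\bH(a_1)$ would be a segment, contrary to Proposition \ref{hyperbolic}. These two facts show that each odd size greater than $1$ is preceded by an even one. Proposition \ref{middle} excludes even hyperbolic sizes $a_i$ with $1<i<s$. Thus $C$ is admissible, and $k[Z]^\Gamma=k[\oC]$ by Corollary \ref{criterion}.

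Suppose finally that $h=a_s$ is even and hyperbolic. Choose $a\in\{1,2\}$ congruent modulo $2$ to the number of Jordan blocks; for $\SO_{2n}$ this gives $a=2$. Then $C$ has at least $a$ blocks of non-hyperbolic size and at least two of size $h$. So for $C'=C_{h,a}$ we have $\bV'\subset\bV$ and $d_j'\leq d_j$, and $d_1-d_1'$ is even. Lemma \ref{restrict} gives $k[Z']^{\Gamma'}=k[\overline{C'}]$. As $C'$ satisfies the hypotheses of Proposition \ref{codim2}, its closure is normal by Corollary \ref{criterion}. This contradicts Proposition \ref{top}, and completes the proof. \qed

\end{document}
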